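# An elementary proof of the scaling limit of the parabolic Anderson model with exclusion interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erhard and Hairer proved that the parabolic Anderson model on the three-dimensional discrete torus, driven by the fluctuation field of the symmetric simple exclusion process, converges in law after renormalisation. We give a short proof of their theorem that uses neither regularity structures nor bounds on cumulants. It is an induction on time scales for the Feynman–Kac propagator in the $L^\infty$ operator norm. Its probabilistic inputs are Hoeffding's inequality and standard bounds for a single random walk. The same argument constructs the limit.

## 1 Introduction

Let $\varepsilon=2^{-N}$, let $\mathbb T_N=\varepsilon\mathbb Z^3/\mathbb Z^3$, and let $\Delta_Nf(x)=\varepsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$. We study the parabolic Anderson model
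$$
\partial_tu^N=\Delta_Nu^N+(\zeta-C_N)u^N,\qquad u^N(0)=u^N_0, \tag{1.1}
$$
where $C_N$ is a constant and
$$
\zeta(t,x)=-\varepsilon^{-3/2}\big(\xi_{t/\varepsilon^2}(x/\varepsilon)-\rho\big).
$$
Here $(\xi_t)_{t\in\mathbb R}$ is the stationary symmetric simple exclusion process on $(\mathbb Z/2^N\mathbb Z)^3$, with rate one per edge and with product Bernoulli marginals of density $\rho\in(0,1)$. This is the equation of [EH24], with the opposite sign convention for $C_N$.

In the graphical representation, each edge of $\mathbb T_N$ carries a Poisson clock of rate $\varepsilon^{-2}$, and the values of $\zeta$ at its ends are exchanged when it rings. For $s_0<s$, one finds $\zeta(s,y)$ by following these exchanges backwards from $(s,y)$ to time $s_0$. Each such *backward path* is a random walk with generator $\Delta_N$. Paths started at the same time from distinct sites end at distinct sites. The values $\zeta(s_0,\cdot)$ are i.i.d., centred, and independent of the later clocks.

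Extend $\zeta$ to $\mathbb T^3$ as a constant on the cube of side $\varepsilon$ centred at each site. Let $Y$ be the stationary solution of $\partial_tY=\Delta Y+\sqrt{2\rho(1-\rho)}\operatorname{div}\hat\xi$ whose marginals are white noises of variance $\rho(1-\rho)$, where $\hat\xi$ is a vector of space-time white noises. The classical equilibrium fluctuation theorem (see [Rav92]) states that
$$
\langle\zeta,f\rangle\to\langle Y,f\rangle\quad\text{in law, for every }f\in\mathcal C_c^\infty(\mathbb R\times\mathbb T^3). \tag{1.2}
$$
On the torus this follows from the martingale central limit theorem. Each Fourier mode of $\zeta$ solves a linear equation driven by a martingale with jumps $O(\varepsilon^{5/2})$, and the brackets converge by the law of large numbers for Bernoulli variables.

The limiting equation is defined by mollification. As in [HP15], fix a smooth function $\varphi$ of integral one with $\varphi(t,x)=\varphi(t,-x)$ and compact support, say in $[-1,1]^4$. For dyadic $\delta$, put $\varphi_\delta(t,x)=\delta^{-5}\varphi(t/\delta^2,x/\delta)$ and solve
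$$
\partial_tu^\delta=\Delta u^\delta+(\varphi_\delta*Y-\bar C_\delta)u^\delta,\qquad u^\delta(0)=u_0. \tag{1.3}
$$
Call the constants $(\bar C_\delta)$ *admissible* if, for every Hölder continuous $u_0$, the functions $u^\delta$ converge in probability as $\delta\to0$, uniformly on each $[0,T]\times\mathbb T^3$. The limit $u$ is the *renormalised solution*. In [EH24] admissible constants are supplied by [HP15, CH16]. The following statement covers that choice, and so contains the main theorem of Erhard and Hairer [EH24, Thm 1.3]. The distances in it are recalled in Section 1.2.

**Theorem 1.1.** *Admissible constants exist. For any admissible choice there is a sequence $C_N\to\infty$ with the following property. Let $\eta\in(0,1)$, $u_0\in\mathcal C^\eta(\mathbb T^3)$ and $\|u_0;u_0^N\|_\eta\to0$. Then the solution $u^N$ of (1.1) converges in law to the renormalised solution $u$ in $\mathcal C_N^{\bar\eta,T}$, for all $T>0$ and $\bar\eta\in(0,\frac12\wedge\eta)$.*

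**Remark 1.2.** The divergence of $C_N$ is proved in Appendix A, in the form
$$
C_N\sim 2^N\rho(1-\rho)\int_0^\infty p_{2s}(0)\,ds, \tag{1.4}
$$
where $p$ is the heat kernel of $\mathbb Z^3$ with rate one per edge. We do not compute lower order terms.

**Remark 1.3.** The idea of the proof is as follows. Over a time $t$, the propagator of (1.1) is the heat semigroup, plus a term of size $t^{1/4}$ that is linear in the noise, plus a remainder of size $t^{1/2}$. When $K$ such intervals are concatenated, we need the remainders to add up to much less than $K$ times their size.

The remainder is a random matrix whose rows are nearly independent beyond distance $\sqrt t$. Its mean is an even convolution kernel, whose mass we absorb into the renormalisation constant. Its fluctuation, placed between heat kernels of duration $jt$, is averaged over $j^{3/2}$ independent cells and gains a factor $j^{-3/4}$. The remainders therefore grow only by $\sum_{j\le K}j^{-3/4}\approx K^{1/4}$. No decorrelation in time is needed.

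This argument loses logarithms. We apply it to compare the noises mollified at scales $\delta$ and $2\delta$. Their propagators differ by about $\delta^{1/2}$, so the losses do not affect summability in $\delta$.

**Remark 1.4.** The proof in [EH24] first bounds the space-time cumulants of $\xi$ of every order, using Landim's Gaussian estimates [Lan05] and an expansion over trees. It then bounds a renormalised model graph by graph and applies the discrete regularity structures of [EH19]. The same route was extended to two dimensions in [EHX25]. We neither use nor reprove the cumulant bound.

Our induction is a Wilsonian renormalisation group argument. Such arguments were developed for singular SPDEs by Kupiainen [Kup16] and Duch [Duc21]; see [FG26] for a hierarchical Anderson model. The closest precedent known to us is the work of Bricmont and Kupiainen on random walks in random environments [BK91, BK09], where a random kernel is iterated over geometrically growing times and split into mean and fluctuation. The argument is also related to the sewing lemmas of [FPM08, Lê20], with averaging in space in place of averaging in time. The final passage through a mollified equation follows [EH24, Sec. 5].

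### 1.1 Notations

Distances on the torus are taken in the maximum norm. For a matrix $A$ indexed by $\mathbb T_N$ we write $\|A\|=\max_x\sum_y|A(x,y)|$, its operator norm on $L^\infty$. Functions act by multiplication, and $\tau_zf=f(\cdot+z)$. The symbols $\mathbb P,\mathbb E$ refer to the noise. The symbols $\mathbf P_x,\mathbf E_x$ refer to an independent walk $X$ with generator $\Delta_N$, started at $x$. Its semigroup is $P_r$.

Throughout, $\delta\in[\varepsilon,1]$ is dyadic, constants $C$ and those implicit in $\lesssim$ do not depend on $N$ or $\delta$, and
$$
\ell=\log^2(e/\delta).
$$
Thus $e^{-\ell/C}$ is smaller than any power of $\delta$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\delta^n)$ for every $n$, uniformly in $N$. Adapting a notation from random matrix theory, we write
$$
Z\prec a\quad\text{if there is $C$ such that }|Z|\le C\ell^Ca\text{ w.o.p.}
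$$
If $Z$ depends on a time interval or another parameter, one event must serve for all its values. For deterministic $Z$ we mean the plain inequality. In proving that an event holds w.o.p., we may assume that $\delta$ is small.

### 1.2 Discrete function spaces

Put $|(t,x)|_{\mathfrak s}=\sqrt{|t|}\vee|x|$, and let $\|g\|_{\alpha,T}$ be the supremum norm plus the $\alpha$-Hölder seminorm for this distance on $[0,T]\times\mathbb T_N$. The distance used in [EH24] is
$$
\|f;f^N\|_{\mathcal C_N^{\alpha,T}}=\sup|g|+\sup_{|z-z'|_{\mathfrak s}\ge\varepsilon}\frac{|g(z)-g(z')|}{|z-z'|_{\mathfrak s}^\alpha}+\sup_{|z-z'|_{\mathfrak s}<\varepsilon}\frac{|f(z)-f(z')|}{|z-z'|_{\mathfrak s}^\alpha},\qquad g=f-f^N,
$$
with suprema over $[0,T]\times\mathbb T_N$. Convergence in law means that this distance tends to zero in probability under some coupling. The distance $\|u_0;u_0^N\|_\eta$ is the purely spatial analogue, with the last supremum taken over $\mathbb T^3$. Of the hypothesis on the initial data we use only that $u_0^N-u_0\to0$ uniformly on $\mathbb T_N$ and that the $\eta$-Hölder norms of $u_0^N$ are bounded.

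## 2 Propagators

For a bounded potential $V$ and an interval $I=[s,t]$, the propagator of $\partial_t-\Delta_N-V$ is
$$
U_I[V]f(x)=\mathbf E_x\big[e^{S}f(X_{|I|})\big],\qquad S=\int_0^{|I|}V(t-r,X_r)\,dr. \tag{2.1}
$$
It satisfies $U_{[s,t]}=U_{[r,t]}U_{[s,r]}$. Its part linear in $V$ is
$$
\Lambda_I[V]f(x)=\mathbf E_x\big[Sf(X_{|I|})\big],\qquad\text{that is,}\qquad \Lambda_I[V]=\int_s^tP_{t-r}V_rP_{r-s}\,dr. \tag{2.2}
$$
Until Section 3.3, all intervals $I,J$ lie in $[0,2]$.

### 2.1 A priori bounds for the random walk

For $\gamma>0$ we use the standard bounds
$$
\begin{aligned}
P_r(x,y)&\lesssim\varepsilon^3r^{-3/2} &&(0<r\le1),\\
\|(\tau_z-1)P_r\|&\lesssim|z|r^{-1/2} &&(r>0),\\
\mathbf P_x\Big(\sup_{s\le r}|X_s-x|>\gamma\sqrt r\Big)&\lesssim e^{-\gamma} &&(r\ge\varepsilon^2).
\end{aligned} \tag{2.3}
$$
The first two hold because the coordinates of the walk on $\varepsilon\mathbb Z^3$ are independent and have unimodal laws with maximum $O(\varepsilon/\sqrt r)$. The third is Doob's inequality for $\exp(\pm X^i_s/\sqrt r)$. Since $\tau_z+\tau_{-z}-2=-(\tau_z-1)(\tau_{-z}-1)$, the second bound gives
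$$
\|(\tau_z+\tau_{-z}-2)P_r\|\lesssim|z|^2/r,\qquad\|P_{r+h}-P_r\|\le h\|\Delta_NP_r\|\lesssim h/r. \tag{2.4}
$$

The next lemma is deterministic. It is a weighted version of Ottaviani's inequality.

**Lemma 2.1.** *Let $|J|=t\ge\varepsilon^2$, and suppose that $\|U_I[V]-P_{|I|}\|\le\frac1{10}$ for all $I\subset J$. Then the paths with $\sup_{r\le t}|X_r-x|>\gamma\sqrt t$ contribute at most $Ce^{-\gamma/C}$ to $U_J[V]1(x)$ in (2.1).*

*Proof.* Choose $b=C\sqrt t\ge\varepsilon$ so that $\mathbf P_x(|X_r-x|>b)\le\frac1{10}$ for $r\le t$. For every $I\subset J$, the row $U_I(y,\cdot)$ then gives mass at least $\frac45$ to the ball of radius $b$ about $y$, and at most $\frac15$ to its complement.

Let $\sigma$ be the first time at which $|X_r-x|>2b$, and let $S_\sigma$ be the integral in (2.1) stopped at $\sigma$. By the strong Markov property,
$$
\tfrac15\ge\mathbf E_x\big[e^S;\,|X_{|I|}-x|>b\big]\ge\tfrac45\,\mathbf E_x\big[e^{S_\sigma};\,\sigma\le|I|\big].
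$$
The last expectation is thus at most $\frac14$, for all $x$ and $I\subset J$. Since $|X_\sigma-x|\le3b$, a path that travels further than $3nb$ makes $n$ successive exits of this kind. By the strong Markov property again, such paths have total weight at most $\frac{11}{10}4^{-n}$. ∎

### 2.2 The linear term

For dyadic $\lambda\in(\varepsilon,1]$ put $\zeta^\lambda=\varphi_\lambda*\zeta$, and put $\zeta^\varepsilon=\zeta$. On the lattice, $\zeta^\lambda=\nu_\lambda*\zeta$ for a signed measure $\nu_\lambda$ on $\mathbb R\times\mathbb T_N$. This measure has mass one and bounded total variation, is even in space, and is supported in $\{|t|\le\lambda^2,\ |x|\le\lambda\}$.

**Lemma 2.2.** *On any fixed bounded time interval, $\sup|\zeta^\lambda|\prec\lambda^{-3/2}$ for all dyadic $\lambda\in[\delta,1]$.*

*Proof.* This is trivial if $\lambda=\varepsilon$, so let $\lambda>\varepsilon$. At a fixed time, Hoeffding's inequality gives $\|\langle\zeta_s,f\rangle\|_{L^p(\mathbb P)}\lesssim\sqrt p\,\|f\|_{L^2}$. By Minkowski's inequality in time, the values of $\zeta^\lambda$, $\lambda\nabla\zeta^\lambda$ and $\lambda^2\partial_t\zeta^\lambda$ at any point have $L^p$ norms $\lesssim\sqrt p\,\lambda^{-3/2}$. For $p\ge5$, the embedding $W^{1,5}([0,1]^4)\subset L^\infty$ gives the same bound for the supremum of $|\zeta^\lambda|$ over a box of sides $\lambda^2,\lambda,\lambda,\lambda$. There are $O(\delta^{-5})$ boxes in all. Apply Markov's inequality with $p=5\ell$. ∎

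**Lemma 2.3.** *For all $I$, one has $\|\Lambda_I[\zeta^\delta-\zeta^{2\delta}]\|\prec\delta^{1/2}$. If $\delta^2\le t\le1$ and $|I|\le t$, then $\|\Lambda_I[\zeta^\delta]\|\prec t^{1/4}$.*

*Proof.* Let $\delta\le\lambda\le\frac12$, $\nu\in\{\nu_\lambda,\nu_{2\lambda}\}$ and $|V|\le1$. We claim that
$$
\|\Lambda_I[V-\nu*V]\|\lesssim\ell\lambda^2. \tag{2.5}
$$
By the properties of $\nu$, it suffices to bound the effect of a time shift by $|h|\le4\lambda^2$, and of a symmetric second difference in space with step $|z|\le2\lambda$.

The time shift replaces $\Lambda_I$ by $\Lambda_{I+h}$. The symmetric difference of the two intervals contributes at most $2|h|$. On their intersection, by (2.4), the integrands in (2.2) differ by $O(1\wedge\lambda^2/d(r))$, where $d(r)$ is the distance from $r$ to the endpoints of the intersection. This integrates to $O(\ell\lambda^2)$.

A shift of $V$ by $z$ replaces $B=P_{t-r}V_rP_{r-s}$ by $\tau_zB\tau_{-z}$. With $d_\pm=\tau_{\pm z}-1$,
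$$
\tau_zB\tau_{-z}+\tau_{-z}B\tau_z-2B=d_+Bd_-+d_-Bd_+-d_+d_-B-Bd_+d_-.
$$
Each term has two differences acting on heat kernels. Its norm is therefore $O\big(1\wedge\lambda^2/\operatorname{dist}(r,\partial I)\big)$, and (2.5) follows.

Now write
$$
\zeta^\lambda-\zeta^{2\lambda}=(\zeta^\lambda-\nu_{2\lambda}*\zeta^\lambda)-(\zeta^{2\lambda}-\nu_\lambda*\zeta^{2\lambda}).
$$
Lemma 2.2 and (2.5) give $\|\Lambda_I[\zeta^\lambda-\zeta^{2\lambda}]\|\prec\lambda^{1/2}$, which includes the first assertion. For the second, sum this bound from $\delta$ up to the dyadic scale $\lambda\in[\sqrt t,2\sqrt t)$. At that scale, $\|\Lambda_I[\zeta^\lambda]\|\le t\sup|\zeta^\lambda|\prec t^{1/4}$. ∎

## 3 Bounds on renormalised propagators

Fix an integer $m\ge100$, on which constants may now depend. For $\delta\le\frac12$ set
$$
\kappa=8/m,\qquad K=\delta^{-1/m},\qquad t_k=K^k\delta^2\quad(0\le k\le2m-8).
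$$
The number of scales does not depend on $\delta$. The last scale is $K^{-8}=\delta^\kappa$, so $K^2t_k^{1/4}\le1$ for all $k$.

Given a constant $c$, define $U_I$, $D_I$ and $R_I$ by
$$
U_I=U_I[\zeta^\delta-c]=P_{|I|}+D_I,\qquad D_I=\Lambda_I[\zeta^\delta]+R_I.
$$
Define $U'_I,D'_I,R'_I$ in the same way from $\zeta^{2\delta}$ and a constant $c'$. Our induction hypothesis at scale $t=t_k$ is
$$
\|R_I\|\prec a_1:=K^2t^{1/2},\qquad\|R_I-R'_I\|\prec a_2:=K^2t^{1/4}\delta^{1/2}\qquad(|I|\le t). \tag{3.1}
$$
Note that $K^2\delta\le a_2\le a_1$. Together with Lemma 2.3, (3.1) implies
$$
\|D_I\|+\|D'_I\|\prec t^{1/4},\qquad\|D_I-D'_I\|\prec\delta^{1/2}\qquad(|I|\le t). \tag{3.2}
$$

**Proposition 3.1.** *For $0\le k\le2m-8$ there are deterministic $c_k,c_k'$, depending on $N$ and $\delta$, such that (3.1) holds with $t=t_k$ and $(c,c')=(c_k,c'_k)$. Moreover $c_0=c_0'=0$ and*
$$
|c_{k+1}-c_k|+|c'_{k+1}-c'_k|\prec K^2t_k^{-1/2}. \tag{3.3}
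$$

### 3.1 Averaging in space

**Lemma 3.2.** *Assume (3.1) at $t=t_k$, where $k<2m-8$. Let $(A_J,a)$ be either $(R_J,a_1)$ or $(R_J-R_J',a_2)$. There is a deterministic number $\mu\prec a$ such that*
$$
\|P_{jt}(A_J-\mu P_t)P_{jt}\|\prec a\,j^{-3/4}
$$
*for all integers $1\le j\le K$ and all intervals $J=[it,(i+1)t]$ with $i\in\mathbb Z$.*

*Proof.* By stationarity and a union bound, it suffices to treat $A=A_{[0,t]}$ and a single $j$, with estimates uniform in $j$. The case $j=1$ follows from $\mu\prec a$. So let $j\ge2$, and put $r=jt/2\in[t,1]$ and $L=\ell\sqrt t$.

*Step 1: localisation.* We construct a random matrix $\tilde A$ with $\|A-\tilde A\|\prec\delta$ and the following properties, where $\bar a=C\ell^Ca$.

1. One always has $\|\tilde A\|\le\bar a$, and $\tilde A(x,y)=0$ for $|x-y|>L$.
2. The law of $\tilde A$ is invariant under translations and under $x\mapsto-x$.
3. Row $x$ depends only on the values $\zeta(-4t,\cdot)$ and the later clocks within distance $3L$ of $x$.

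Since $\delta\le a/K\le aj^{-3/4}$, we may then replace $A$ by $\tilde A$.

The matrix $A$ depends on $\zeta$ during $[-4t,5t]$. For $s$ in this interval, let $\tilde\zeta(s,y)=\zeta(s,y)$ if the backward path from $(s,y)$ to time $-4t$ stays within distance $L$ of $y$. Otherwise let $\tilde\zeta(s,y)=0$. Given the clocks, the variables $\zeta(s,y)$, $y\in\mathbb T_N$, are independent and centred. Hence (2.3) gives
$$
\mathbb E\langle\zeta_s-\tilde\zeta_s,f\rangle^2\lesssim e^{-\ell/3}\|f\|_{L^2}^2.
$$
Put $\tilde\zeta^\lambda=\nu_\lambda*\tilde\zeta$. For $\lambda\in\{\delta,2\delta\}$ and $s\in[0,t]$, it follows that $\mathbb E\|\zeta_s^\lambda-\tilde\zeta^\lambda_s\|_\infty^2\lesssim\delta^{-7}e^{-\ell/3}$. Here we use $H^2(\mathbb T^3)\subset L^\infty$ if $\lambda>\varepsilon$, and sum over the sites if $\lambda=\varepsilon$. By Markov's inequality,
$$
\beta:=\max_{\lambda\in\{\delta,2\delta\}}\int_0^t\|\zeta^\lambda_s-\tilde\zeta^\lambda_s\|_\infty\,ds\prec\delta.
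$$

By (2.1) and (2.2), with $S$ computed from $\zeta^\delta$,
$$
R_{[0,t]}f(x)=\mathbf E_x\big[(e^{S-ct}-1-S)f(X_t)\big].
$$
We modify this formula twice. First, discard the paths that travel further than $L$ from $x$. By (3.2), Lemma 2.1 applies w.o.p. to the exponential term. The other two terms are covered by (2.3) and Lemma 2.2. The total cost in norm is $\prec\delta$. Second, replace $\zeta^\delta$ by $\tilde\zeta^\delta$. This changes $S$ by at most $\beta$, and so costs at most $(e^\beta-1)\|U_{[0,t]}\|+\beta\prec\delta$.

Modify $R'_{[0,t]}$ in the same way. The resulting approximation of $A$ has norm at most $\bar a$ w.o.p., for a suitable $C$. Finally, replace by zero each row whose absolute sum exceeds $\bar a$; w.o.p. this changes nothing. The result is $\tilde A$. Properties 1 and 2 hold by construction, and property 3 holds because $2L+2\delta+\varepsilon\le3L$.

*Step 2: the mean.* By properties 1 and 2, $\mathbb E\tilde A=\sum_{|z|\le L}\pi(z)\tau_z$, where $\pi$ is even and $\sum|\pi(z)|\le\bar a$. Define $\mu=\sum\pi(z)$. Then
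$$
\mathbb E\tilde A-\mu P_t=\tfrac12\sum_z\pi(z)(\tau_z+\tau_{-z}-2)+\mu(1-P_t),
$$
so (2.4) gives $\|(\mathbb E\tilde A-\mu P_t)P_{jt}\|\lesssim\bar a\ell^2/j$.

*Step 3: the fluctuation.* Let $B=\tilde A-\mathbb E\tilde A$ and $v=\varepsilon^3r^{-3/2}$. In the sum
$$
(P_rBP_r)(x,y)=\sum_zP_r(x,z)\,(BP_r)(z,y),
$$
the term indexed by $z$ is centred, depends only on row $z$ of $\tilde A$, and is bounded by $C\bar av\,P_r(x,z)$.

As in [Jan04], split the sum into sums of independent terms. A greedy colouring partitions $\mathbb T_N$ into $\chi\lesssim(L/\varepsilon)^3$ classes, each consisting of sites more than $6L$ apart. By property 3, the terms within a class are independent. Apply Hoeffding's inequality to each class, and Cauchy–Schwarz to the sum over classes. Since $\sum_zP_r(x,z)^2\lesssim v$ and $\chi v\lesssim\ell^3j^{-3/2}$, we obtain for $p=\ell$
$$
\|(P_rBP_r)(x,y)\|_{L^p(\mathbb P)}\lesssim\sqrt{p\chi v}\;\bar av\lesssim\ell^2\bar av\,j^{-3/4}.
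$$

Let $G(x)=\sum_y|(P_rBP_r)(x,y)|$. There are $O(\ell^3/v)$ sites $y$ within distance $3\ell\sqrt r$ of $x$. By property 1 and (2.3), the other sites contribute $O(\bar ae^{-\ell})$ in total. Hence
$$
\|G(x)\|_{L^p(\mathbb P)}\le\Gamma:=C\ell^5\bar a\,j^{-3/4}.
$$
The remaining heat kernel controls the maximum over $x$. Indeed, by Jensen's inequality,
$$
\|P_{2r}BP_{2r}\|^p\le\max_x\big(P_rG(x)\big)^p\lesssim v\sum_zG(z)^p.
$$
The right side has expectation at most $r^{-3/2}\Gamma^p\le\delta^{-3}\Gamma^p$. Therefore $\|P_{jt}BP_{jt}\|\le e\Gamma$ outside an event of probability $O(\delta^{-3}e^{-\ell})$. ∎

### 3.2 Proof of Proposition 3.1

If $\delta$ is not small, take all the constants to be zero. For $k=0$ and $c=c'=0$, Lemma 2.2 gives $S\prec\delta^{1/2}$ for both noises, uniformly over paths and over $|I|\le\delta^2$. Hence $\|R_I\|+\|R'_I\|\prec\delta$, which implies (3.1).

Assume (3.1) at $t=t_k$, with $k<2m-8$.

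*The new constants.* Let $\mu$ and $\mu-\mu'$ be the numbers given by the two cases of Lemma 3.2. Then $\mu,\mu'\prec a_1$ and $\mu-\mu'\prec a_2$. In particular $|\mu|,|\mu'|\le\frac12$ for small $\delta$. Define
$$
c_{k+1}=c_k-t^{-1}\log(1-\mu),\qquad c'_{k+1}=c'_k-t^{-1}\log(1-\mu').
$$
These satisfy (3.3). Objects built from the new constants will carry a hat.

For $|J|\le t$ we have
$$
\hat R_J=R_J+\big((1-\mu)^{|J|/t}-1\big)U_J,
$$
and likewise with primes. Since $a_1\delta^{1/2}=a_2t^{1/4}$, the bounds (3.1) and (3.2) at scale $t$ remain true with hats. For $|J|=t$ the identity reads
$$
\hat R_J=(R_J-\mu P_t)-\mu D_J.
$$
By (3.2), $\|\mu D_J\|\prec a_1t^{1/4}$ and $\|\mu D_J-\mu'D'_J\|\prec a_2t^{1/4}$. As $t^{1/4}\le1/K$, Lemma 3.2 yields, for its values of $j$ and $J$,
$$
\|P_{jt}\hat R_JP_{jt}\|\prec a_1j^{-3/4},\qquad\|P_{jt}(\hat R_J-\hat R'_J)P_{jt}\|\prec a_2j^{-3/4}. \tag{3.4}
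$$

*Concatenation.* Let $|I|\le Kt$. Cut $I$ at the multiples of $t$ into consecutive intervals $J_1,\dots,J_n$, with $n\le K+2$. Let $s_i$ and $r_i$ be the lengths of the parts of $I$ before and after $J_i$. Expand
$$
\hat U_I=(P_{|J_n|}+\hat D_{J_n})\cdots(P_{|J_1|}+\hat D_{J_1}).
$$
By (2.2), $\Lambda_I=\sum_iP_{r_i}\Lambda_{J_i}P_{s_i}$. Hence
$$
\hat R_I=\sum_{i=1}^nP_{r_i}\hat R_{J_i}P_{s_i}+Q_I, \tag{3.5}
$$
where $Q_I$ collects the terms with at least two factors $\hat D$. The same holds with primes.

For $3\le i\le n-2$, apply (3.4) with $j=(i-2)\wedge(n-1-i)$. For the at most four other indices, use (3.1). Since $\sum_{j\le K}j^{-3/4}\lesssim K^{1/4}$, the sum in (3.5) has norm $\prec K^{1/4}a_1$, and it differs from its primed version by $\prec K^{1/4}a_2$.

Next let $\theta=\max_i(\|\hat D_{J_i}\|+\|\hat D'_{J_i}\|)$. By (3.2), $\theta\prec t^{1/4}\le K^{-2}$, so $n\theta\le1$ w.o.p. On this event,
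$$
\|Q_I\|\le\sum_{q\ge2}\binom nq\theta^q\lesssim n^2\theta^2\prec a_1,
$$
$$
\|Q_I-Q'_I\|\le\sum_{q\ge2}\binom nq q\,\theta^{q-1}\max_i\|\hat D_{J_i}-\hat D'_{J_i}\|\prec K^2t^{1/4}\delta^{1/2}=a_2.
$$
Altogether, $\|\hat R_I\|\prec K^{1/4}a_1$ and $\|\hat R_I-\hat R'_I\|\prec K^{1/4}a_2$. These bounds imply (3.1) at scale $Kt$. ∎

### 3.3 Removing the mollification

Let $c(\delta),c'(\delta)$ be the constants of Proposition 3.1 at the last scale $\delta^\kappa$. Define
$$
C_{N,1}=0,\qquad C_{N,\delta}=C_{N,2\delta}+c(\delta)-c'(\delta),\qquad U^\delta_I=U_I[\zeta^\delta-C_{N,\delta}].
$$
By (3.3), $|C_{N,\delta}|\lesssim\delta^{-3/2}$. The pair $(U_I^\delta,U_I^{2\delta})$ is a scalar multiple of the pair $(U_I,U_I')$ at the last scale, and $\|U'_I\|\ge\frac12$ w.o.p. for $|I|\le\delta^\kappa$.

Fix $T\ge1$. By (3.2), Lemma 2.2 and stationarity in time, the following bounds hold w.o.p.:
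$$
\begin{aligned}
\|U^\delta_I-U^{2\delta}_I\|&\le\delta^{1/2-\kappa}\|U_I^{2\delta}\| &&\text{for } I\subset[0,T],\ |I|\le\delta^\kappa,\\
|\zeta^\lambda-C_{N,\lambda}|&\le\delta^{-3/2-\kappa} &&\text{on }[0,T]\times\mathbb T_N,\text{ for }\lambda\in\{\delta,2\delta\}.
\end{aligned} \tag{3.6}
$$
Put $w^{N,\delta}(t)=U^\delta_{[0,t]}u_0^N$ and $w^N=w^{N,\varepsilon}$. Thus $w^N$ solves (1.1) with the constant $C_{N,\varepsilon}$.

**Proposition 3.3.** *As $\delta\to0$, one has $\sup_{[0,T]\times\mathbb T_N}|w^N-w^{N,\delta}|\to0$ in probability, uniformly over $N$ with $\varepsilon\le\delta$. For $0<\alpha<\eta\wedge(\frac12-2\kappa)$, the norms $\|w^N\|_{\alpha,T}$ are tight.*

*Proof.* Fix a small dyadic $\delta_0$, and let $\varepsilon\le\delta_0$. With probability $1-O(\delta_0)$, (3.6) holds for all $\delta\in[\varepsilon,\delta_0]$. We work on this event.

*Uniform bounds.* For $s_0<\dots<s_n$ we have the telescoping identity
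$$
U^\delta_{[s_0,s_n]}-U^{2\delta}_{[s_0,s_n]}=\sum_{i=1}^nU^\delta_{[s_i,s_n]}\big(U^\delta_{[s_{i-1},s_i]}-U^{2\delta}_{[s_{i-1},s_i]}\big)U^{2\delta}_{[s_0,s_{i-1}]}. \tag{3.7}
$$
Let $M_\delta$ be the supremum of $\|U^\delta_I\|$ over $I\subset[0,T]$ with $|I|\le\delta_0^2$. The second line of (3.6) shows that $M_\delta$ is finite and that $M_{2\delta_0}\le2$. Cut $I$ into at most $2\delta^{-\kappa}$ pieces of length at most $\delta^\kappa$. Then (3.6) and (3.7) give
$$
M_\delta\le M_{2\delta}+2\delta^{1/2-2\kappa}M_\delta M_{2\delta}^2.
$$
If $M_{2\delta}\le4$, it follows that $M_\delta\le M_{2\delta}/(1-32\delta^{1/2-2\kappa})$. For small $\delta_0$, the product of these denominators over all dyadic $\delta\le\delta_0$ exceeds $\frac12$. By induction, $M_\delta\le4$ for all $\delta\in[\varepsilon,2\delta_0]$.

Consequently $\|U_I^\delta\|\le4^{1+T/\delta_0^2}$ for all $I\subset[0,T]$. From now on, implicit constants may depend on $\delta_0$ and $T$. Applying (3.7) once more, and using the second line of (3.6), we find that $g_\delta=w^{N,\delta}-w^{N,2\delta}$ satisfies
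$$
\|g_\delta\|_\infty+\delta^2\|(\partial_t-\Delta_N)g_\delta\|_\infty\lesssim\delta^{1/2-2\kappa}. \tag{3.8}
$$
Summing over dyadic scales proves the first assertion, since $\delta_0$ can be taken arbitrarily small.

*Hölder bounds.* Suppose that $g(0)=0$ and $(\partial_t-\Delta_N)g=F$, with $\|g\|_\infty+\delta^2\|F\|_\infty\le1$. Extend $g$ and $F$ by zero to negative times. For $h>0$,
$$
g(t)=P_hg(t-h)+\int_0^hP_rF(t-r)\,dr.
$$
With $h=\delta^2$, (2.3) shows that $g$ is $O(\delta^{-1})$-Lipschitz in space. With $h\le\delta^2$, the bound $\mathbf E_x|X_h-x|\lesssim\sqrt h$ then gives $\|g(t)-g(t-h)\|_\infty\lesssim\sqrt h/\delta$. As $|g|\le1$, we conclude that $\|g\|_{\alpha,T}\lesssim\delta^{-\alpha}$.

By (3.8), therefore, $\|g_\delta\|_{\alpha,T}\lesssim\delta^{1/2-2\kappa-\alpha}$, which is summable. The same estimate with $\delta=1$ bounds the norm of $w^{N,2\delta_0}(t)-P_tu_0^N$. Finally, $P_tu_0^N$ has bounded norm because $u_0^N$ is uniformly $\eta$-Hölder. Hence $\|w^N\|_{\alpha,T}\lesssim1$ on our event, and tightness follows. ∎

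## 4 Identification of the limit

We now prove Theorem 1.1, apart from the divergence of $C_N$. Solutions on $\mathbb T_N$ are extended to $\mathbb T^3$ by multilinear interpolation. In Steps 1–3, convergence takes place in $\mathcal C([0,T]\times\mathbb T^3)$.

For each $\delta$, the constants $C_{N,\delta}$ are bounded in $N$ and depend on neither $T$ nor the initial data. So every subsequence has a further subsequence along which $C_{N,\delta}\to C_\delta$ for all dyadic $\delta$. Fix such a subsequence, and let $w^\delta$ solve (1.3) with the constant $C_\delta$.

*Step 1: fixed mollification.* By (1.2), the finite-dimensional distributions of $\zeta^\delta$ converge to those of $\varphi_\delta*Y$. The $W^{1,5}$ bound in the proof of Lemma 2.2 gives tightness in the uniform topology. By Skorokhod's representation we may assume almost sure uniform convergence, jointly for finitely many $\delta$.

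Formula (2.1) and Donsker's theorem then give $w^{N,\delta}(t_N,x_N)\to w^\delta(t,x)$ whenever $(t_N,x_N)\to(t,x)$. Hence $w^{N,\delta}\to w^\delta$ in law, jointly for finitely many $\delta$.

*Step 2: existence of the limit.* By Step 1 and Proposition 3.3, $(w^\delta)$ is Cauchy in probability. Let $w$ be its limit. The uniformity in Proposition 3.3 then gives $w^N\to w$ in law along the subsequence. This applies to every Hölder function $u_0$, with $u_0^N$ its restriction to the lattice. So the constants $(C_\delta)$ are admissible.

*Step 3: choice of $C_N$.* Let $(\bar C_\delta)$ be any admissible constants, with renormalised solution $u$. For the moment, take all initial data equal to $1$. Since $u$ is continuous, there is $t_*\in(0,1]$ such that the nonnegative variable $u(t_*,0)$ is not almost surely zero. For every $N$, define $C_N$ by
$$
\mathbb E\,e^{-u^N(t_*,0)}=\mathbb E\,e^{-u(t_*,0)}. \tag{4.1}
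$$
As a function of $C_N$, the left side is an increasing bijection from $\mathbb R$ to $(0,1)$. Thus $C_N$ is well defined, and it does not depend on $m$, $T$ or the subsequence.

We have $u^\delta=e^{(C_\delta-\bar C_\delta)t}w^\delta$. Both $u^\delta$ and $w^\delta$ converge in probability. For small $t>0$, their limits are both positive at $(t,0)$ with positive probability. Hence $C_\delta-\bar C_\delta$ has a finite limit $b$, and $u=e^{bt}w$.

Similarly, $u^N=e^{b_Nt}w^N$ with $b_N=C_{N,\varepsilon}-C_N$. By Step 2, the decreasing functions
$$
\Phi_N(y)=\mathbb E\exp\big(-e^{yt_*}w^N(t_*,0)\big)
$$
converge pointwise to the corresponding function $\Phi$ for $w$, which is strictly decreasing. Equation (4.1) says that $\Phi_N(b_N)=\Phi(b)$. Therefore $b_N\to b$ along the subsequence.

The identities $u=e^{bt}w$ and $u^N=e^{b_Nt}w^N$ hold for all initial data. For the data in the theorem, we conclude that $u^N\to u$ in law along the subsequence. Since every subsequence contains one of this kind, the whole sequence $u^N$ converges, and $(b_N)$ is bounded.

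*Step 4: Hölder topology.* Let $\bar\eta<\alpha<\frac12\wedge\eta$, and take $m$ so large that $\alpha<\frac12-2\kappa$. Since $(b_N)$ is bounded, Proposition 3.3 shows that $\|u^N\|_{\alpha,T}$ is tight. Choose a coupling under which $u^N\to u$ uniformly almost surely. By Fatou's lemma, the parabolic $\alpha$-Hölder norm $H$ of $u$ on $[0,T]\times\mathbb T^3$ is almost surely finite. By interpolation,
$$
\|u;u^N\|_{\mathcal C_N^{\bar\eta,T}}\lesssim\|u-u^N\|_\infty^{1-\bar\eta/\alpha}\big(H+\|u^N\|_{\alpha,T}\big)^{\bar\eta/\alpha}+\varepsilon^{\alpha-\bar\eta}H,
$$
which tends to zero in probability. Together with (1.4), proved below, this establishes Theorem 1.1. ∎

## Appendix A Values of the constants

*Proof of (1.4).* Take $m=100$, $\delta=\varepsilon$ and initial data $1$. Let $c=c(\varepsilon)$ and $s=\varepsilon^\kappa$. Then
$$
u^N(s,0)=e^{(c-C_N)s}\,U_{[0,s]}[\zeta-c]1(0).
$$
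The left side tends to $1$ in probability by Section 4, and so does the last factor by (3.2). Hence $C_N-c=o(\varepsilon^{-\kappa})$. By (3.3), $c-c_5\prec K^{-1/2}\varepsilon^{-1}$. It therefore suffices to prove (1.4) for $c_5$.

Let $t=t_5=K^5\varepsilon^2$ and $S=\int_0^t\zeta(t-r,X_r)\,dr$. We have the deterministic bounds $|S|\le K^5\varepsilon^{1/2}=o(1)$ and $c_5t\prec K^7\varepsilon$. In particular $R_{[0,t]}$ is bounded, so we may take expectations in (3.1). Since $\mathbb ES=0$,
$$
e^{-c_5t}\,\mathbb E\mathbf E_0e^S=1+O(\ell^CK^2t^{1/2})=1+o(t/\varepsilon).
$$
As $t/\varepsilon\to0$, this gives $c_5t=(\frac12+o(1))\,\mathbb E\mathbf E_0S^2+o(t/\varepsilon)$.

The graphical representation gives $\mathbb E\,\zeta(0,x)\zeta(r,y)=\rho(1-\rho)\varepsilon^{-3}P_r(x,y)$. Hence
$$
\tfrac12\,\mathbb E\mathbf E_0S^2=\rho(1-\rho)\,\varepsilon^{-3}\int_0^t(t-r)P_{2r}(0,0)\,dr\sim\rho(1-\rho)\,\frac t\varepsilon\int_0^\infty p_{2y}(0)\,dy.
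$$
In the last step we substituted $r=\varepsilon^2y$ and used dominated convergence, justified by (2.3) and $t/\varepsilon^2\to\infty$. ∎

## References

[BK91] J. Bricmont and A. Kupiainen. Random walks in asymmetric random environments. *Comm. Math. Phys.* **142** (1991), 345–420.

[BK09] J. Bricmont and A. Kupiainen. Random walks in space time mixing environments. *J. Stat. Phys.* **134** (2009), 979–1004.

[CH16] A. Chandra and M. Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

[Duc21] P. Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380.

[EH19] D. Erhard and M. Hairer. Discretisation of regularity structures. *Ann. Inst. Henri Poincaré Probab. Stat.* **55** (2019), 2209–2248.

[EH24] D. Erhard and M. Hairer. A scaling limit of the parabolic Anderson model with exclusion interaction. *Comm. Pure Appl. Math.* **77** (2024), 1065–1125. arXiv:2103.13479.

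[EHX25] D. Erhard, M. Hairer and T. Xu. A scaling limit of the 2D parabolic Anderson model with exclusion interaction. *Electron. Commun. Probab.* (2025). arXiv:2403.17669.

[FG26] L. Ferdinand and S. Gabriel. Discrete RG flow of a hierarchical singular SPDE. arXiv:2603.17177.

[FPM08] D. Feyel, A. de La Pradelle and G. Mokobodzki. A non-commutative sewing lemma. *Electron. Commun. Probab.* **13** (2008), 24–34.

[HP15] M. Hairer and É. Pardoux. A Wong–Zakai theorem for stochastic PDEs. *J. Math. Soc. Japan* **67** (2015), 1551–1604.

[Jan04] S. Janson. Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* **24** (2004), 234–248.

[Kup16] A. Kupiainen. Renormalization group and stochastic PDEs. *Ann. Henri Poincaré* **17** (2016), 497–535.

[Lan05] C. Landim. Gaussian estimates for symmetric simple exclusion processes. *Ann. Fac. Sci. Toulouse Math.* (6) **14** (2005), 683–703.

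[Lê20] K. Lê. A stochastic sewing lemma and applications. *Electron. J. Probab.* **25** (2020).

[Rav92] K. Ravishankar. Fluctuations from the hydrodynamical limit for the symmetric simple exclusion in $\mathbb Z^d$. *Stochastic Process. Appl.* **42** (1992), 31–37.
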